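\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FO}{\mathbb{F}O}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\id}{\mathord{\operatorname{id}}}
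\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of maximal amenability]{A short proof of maximal amenability \\
for the radial subalgebra in free quantum group factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof that the radial subalgebra of $\Ll(\FO_N)$ has the
  Asymptotic Orthogonality Property, and hence is maximal amenable. This was
  proved by Vergnioux and Wang for large $N$; our argument applies to every
  $N\geq 3$. It uses no basis of the associated bimodule, and rests on two
  quadratic relations which hold, modulo compact operators, between the
  creation operators of the Temperley-Lieb Fock space.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The orthogonal free quantum group $\FO_N$ of \cite{Wan95} is the discrete
quantum group whose full $C^*$-algebra is universally generated by the entries
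of an $N\times N$ unitary matrix $u=(u_{ij})$ with $u_{ij}^*=u_{ij}$. Its Haar
state $h$ is a trace, and the GNS construction produces a finite von Neumann
algebra $M=\Ll(\FO_N)$. For $N\geq 3$ this is a non-amenable II$_1$ factor
\cite{Ban97,VV07}, whose study has largely been guided by that of the free group
factors.

The radial subalgebra $A\subset M$ is the von Neumann algebra generated by the
semicircular element $\chi_1=\sum_i u_{ii}$. Freslon and Vergnioux \cite{FV16}
proved that it is a singular maximal abelian subalgebra (MASA) for $N\geq 3$.
Vergnioux and Wang \cite{VW24} then showed that it is maximal amenable when $N$
exceeds an unspecified constant $N_0$. The corresponding fact for the radial
MASA of a free group factor is due to Cameron, Fang, Ravichandran and White
\cite{CFRW10}. In that classical setting see also \cite{Wen16} for a simpler
proof and a stronger statement, and \cite{Shl26} for recent work on free
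complementation.

\bigskip

The purpose of this article is to give a short proof of the main theorem of
\cite{VW24}, which at the same time removes the restriction on $N$. We write
$(x\mid y)=h(x^*y)$ and fix a free ultrafilter $\omega$ on $\NN$. Bounded
sequences in $M$ are bounded for the operator norm.

\begin{introtheorem}\label{thm_main}
  Let $N\geq 3$. Let $(z_r)$, $(z'_r)$ be bounded sequences in $A^\bot\cap M$
  such that $\|[x,z_r]\|_2\to_\omega 0$ and $\|[x,z'_r]\|_2\to_\omega 0$ for all
  $x\in A$. Then
  \begin{displaymath}
    (yz_r\mid z'_ry')\to_\omega 0
    \qquad\text{for all $y\in A^\bot\cap M$ and $y'\in M$.}
  \end{displaymath}
\end{introtheorem}

Theorem~A of \cite{VW24} is the case $N\geq N_0$, $z'_r=z_r$, $y'=y$. As $\omega$
is arbitrary, the statement also holds with ordinary limits. Its conclusion is
the Asymptotic Orthogonality Property, by means of which Popa \cite{Pop83} proved
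the maximal amenability of the generator MASA in a free group factor. It has the
same consequence here.

\begin{introcorollary}\label{crl_main}
  For every $N\geq 3$, the only amenable von Neumann subalgebra of $\Ll(\FO_N)$
  containing $A$ is $A$ itself.
\end{introcorollary}

\begin{proof}
  By \cite[Corollary~2.3]{CFRW10}, a singular MASA $A$ in a II$_1$ von Neumann
  algebra $M$ with separable predual is maximal amenable provided that
  $yz\perp z'y'$ in $L^2(M^\omega)$ for all $y$, $y'\in A^\bot\cap M$ and all
  $z$, $z'\in A'\cap M^\omega$ orthogonal to $A^\omega$. Such $z$, $z'$ are
  represented by bounded sequences in $A^\bot\cap M$, so Theorem~\ref{thm_main}
  gives this condition. That $A$ is a singular MASA is reproved in
  Corollary~\ref{crl_singular} below.
\end{proof}

\bigskip

Following Popa, one proves a result such as Theorem~\ref{thm_main} in three
steps: describe the bimodule $L^2(M)$, find a subspace $V$ with $yV\perp Vy'$,
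and show that almost central vectors lie in $V$. In \cite{VW24} the description
is given by a quantum version of R\u adulescu's basis \cite{Rad91}. Showing that
it is a Riesz basis takes a long analysis of Gram matrices, which is where $N$
has to be large, and the other two steps are carried out by estimates in that
basis. We keep the three steps, but we let $r\to\omega$ at the very beginning, so
that each of them becomes a short computation with exact relations. Define
$0<q<1$ by $q+q^{-1}=N$.
\begin{enumerate}
\item On weakly null sequences, $u_{ij}$ acts on the left as
  $\sqrt q\,(s_it_j+s_i^*t_j^*)$, where $(s_i)$, $(t_i)$ are commuting families
  subject to two quadratic relations. In particular $\chi_1$ acts as $a+a^*$,
  with $a=\sqrt q\sum_i s_it_i$. The right action commutes with $a$, and
  $[a^*,a]\geq 0$ (Section~\ref{sec_bimod}).
\item We take for $V$ the kernel of $[a^*,a]$. When a word in the $s_i$, $s_i^*$
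  is compressed to $V$, moving a letter $s_i$ from one end to the other produces
  a factor $q$. This forces the compression to be scalar, and $yV\perp Vy'$
  follows (Section~\ref{sec_orth}).
\item If $T$ is the difference of the left and right actions of $\chi_1$, then
  $[T,a]=[a^*,a]$. This operator is positive, so $\ker T\subset V$
  (Section~\ref{sec_loc}).
\end{enumerate}
The proof of Theorem~\ref{thm_main} uses only the standard facts recalled in
Section~\ref{sec_prelim}: Banica's fusion rules, the Peter-Weyl relations and
Wenzl's recursion formula. It depends on no result of \cite{FV16} or \cite{VW24}.
On the other hand it does not give the Riesz basis, the rates of convergence or
the Puk\'anszky invariant obtained in \cite{VW24}.

Several ingredients have a history. The quadratic relations are those found by
Habbestad and Neshveyev \cite{HN21} for Temperley-Lieb subproduct systems. The
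commutation of left and right operators modulo compacts is the phenomenon behind
the Akemann-Ostrand property of $\FO_N$ \cite{Ver05,VV07}, see also \cite{AGN24};
we derive it directly from the relations. The factor $q$ in step~(2) expresses a
form of the KMS condition, which is studied for these relations in \cite{AGN24},
and Lemma~\ref{lem_scalar} takes over the role of the estimate on partial traces
of Jones-Wenzl projections \cite[Proposition~3.2]{FV16}. Step~(3) is the virial
argument of positive commutator theory, cf.\ \cite{Mou81}. Finally, the idea of
proving maximal amenability by locating central sequences or central states at
infinity appears, for groups, in the work of Boutonnet and Carderi
\cite{BC15,BC17}.

\section{Preliminaries}
\label{sec_prelim}

From now on $N\geq 3$, and the indices $i$, $j$ run from $1$ to $N$. We put
$H=L^2(M,h)$, and we denote by $\lambda(x)$, $\rho(x)\in B(H)$ the left and right
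multiplications by $x\in M$. Elements of the unital algebra generated by the
$u_{ij}$ are called \emph{polynomials}.

\bigskip

We recall the representation theory of $\FO_N$ from \cite{Ban96} and
\cite[Section~2.5]{NT13}. Let $(e_i)$ be the canonical basis of $H_1=\CC^N$ and
$\theta=\sum_i e_i\otimes e_i$. Put $H_0=\CC$, and for $n\geq 2$ let
$H_n\subset H_1^{\otimes n}$ be the common kernel of the $n-1$ contractions
$\id\otimes\theta^*\otimes\id$ of two adjacent legs. This subspace is stable
under complex conjugation and is contained in $H_1\otimes H_{n-1}$ and in
$H_{n-1}\otimes H_1$. The restrictions $u_n$ of $u^{\otimes n}$ to $H_n$ form a
complete list of pairwise inequivalent irreducible corepresentations, and
\begin{displaymath}
  u_1\otimes u_n\simeq u_n\otimes u_1\simeq u_{n+1}\oplus u_{n-1}\qquad (n\geq 1).
\end{displaymath}
Thus $d_n=\dim H_n=(q^{-n-1}-q^{n+1})/(q^{-1}-q)$, and $d_n/d_{n+1}\to q$. The
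orthogonal projections $P_n:H_1^{\otimes n}\to H_n$ satisfy Wenzl's formula
\cite{Wen87}, \cite[Lemma~2.5.8]{NT13}:
\begin{equation}\label{eq_wenzl}
  P_{n+1}=\id\otimes P_n-\frac{d_{n-1}}{d_n}\,
  (\id\otimes P_n)(\theta\theta^*\otimes\id)(\id\otimes P_n)\qquad(n\geq 1).
\end{equation}

For $\xi$, $\eta\in H_1^{\otimes n}$ define $u(\xi,\eta)\in M$ bilinearly by
\begin{displaymath}
  u(e_{i_1}\otimes\cdots\otimes e_{i_n},\,e_{j_1}\otimes\cdots\otimes e_{j_n})
  =u_{i_1j_1}\cdots u_{i_nj_n}.
\end{displaymath}
Since $h$ is a trace, the Peter-Weyl relations \cite{Wor98} say that the maps
$\xi\otimes\eta\mapsto\sqrt{d_n}\,u(\xi,\eta)$, for $\xi$, $\eta\in H_n$, define a
unitary from $\bigoplus_n H_n\otimes H_n$ onto $H$. We use it to identify
\begin{displaymath}
  H=\bigoplus_{n\geq 0}H_n\otimes H_n\ \subset\ F\otimes F,
  \qquad\text{where}\quad F=\bigoplus_{n\geq 0}H_n.
\end{displaymath}
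Vectors of $H_n\otimes H_n$ are said to have \emph{degree} $n$, and the
polynomials are the finite sums of such vectors. The character $\chi_n$ of $u_n$
has degree $n$. We have $\chi_1\chi_n=\chi_{n+1}+\chi_{n-1}$, with the convention
$\chi_n=0$ for $n<0$ and for $n\geq 0$ in this formula. The $\chi_n$, $n\geq 0$,
form an orthonormal basis of $L^2(A)$, and the law of $\chi_1$ is the semicircle
law on $[-2,2]$.

\begin{notation}
  We define bounded operators $S_i$, $R_i$, $\Theta$ on $F$ by putting, for
  $\xi\in H_n$,
  \begin{displaymath}
    S_i\xi=P_{n+1}(e_i\otimes\xi),\qquad R_i\xi=P_{n+1}(\xi\otimes e_i),\qquad
    \Theta\xi=(d_n/d_{n+1})^{1/2}\,\xi.
  \end{displaymath}
\end{notation}

The relations~\eqref{eq_fock} below are taken from \cite[Section~1]{HN21}; we
include their proof.

\begin{lemma}\label{lem_fock}
  We have $S_iR_j=R_jS_i$. On $H_n$, $n\geq 1$, we have
  \begin{equation}\label{eq_fock}
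    \sum_i S_iS_i^*=1,\qquad S_i^*S_j=\delta_{ij}-\frac{d_{n-1}}{d_n}\,S_iS_j^*.
  \end{equation}
\end{lemma}

\begin{proof}
  Both $S_iR_j$ and $R_jS_i$ send $\xi\in H_n$ to
  $P_{n+2}(e_i\otimes\xi\otimes e_j)$. Let $n\geq 1$ and $\xi$, $\eta\in H_n$.
  Since $H_n\subset H_1\otimes H_{n-1}$ we have
  $S_i^*\xi=(e_i^*\otimes\id)\xi=(\theta^*\otimes\id)(e_i\otimes\xi)$. Hence
  $\xi=\sum_i e_i\otimes S_i^*\xi$, and applying $P_n$ gives the first relation.
  The second one follows from~\eqref{eq_wenzl}:
  \begin{displaymath}
    (S_i\xi\mid S_j\eta)=(e_i\otimes\xi\mid P_{n+1}(e_j\otimes\eta))
    =\delta_{ij}(\xi\mid\eta)-\frac{d_{n-1}}{d_n}(S_i^*\xi\mid S_j^*\eta).\qedhere
  \end{displaymath}
\end{proof}

\begin{lemma}\label{lem_regular}
  The following identities hold on $H\subset F\otimes F$:
  \begin{displaymath}
    \lambda(u_{ij})=S_i\Theta\otimes S_j+(S_i\Theta\otimes S_j)^*,\qquad
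    \rho(u_{ij})=R_i\Theta\otimes R_j+(R_i\Theta\otimes R_j)^*.
  \end{displaymath}
\end{lemma}

\begin{proof}
  For $\xi$, $\eta\in H_n$, the product
  $u_{ij}u(\xi,\eta)=u(e_i\otimes\xi,e_j\otimes\eta)$ is a coefficient of
  $u_1\otimes u_n$. It therefore has components only in degrees $n\pm1$, and the
  one in degree $n+1$ is obtained by projecting both vectors onto $H_{n+1}$: it
  is $u(S_i\xi,S_j\eta)$. In view of the normalization by $\sqrt{d_n}$, the part
  of $\lambda(u_{ij})$ which raises the degree is $S_i\Theta\otimes S_j$. Since
  $\lambda(u_{ij})$ is self-adjoint, the part which lowers the degree is the
  adjoint. The same argument applies to $\rho(u_{ij})$, which is self-adjoint
  because $h$ is a trace.
\end{proof}

\section{The Bimodule at Infinity}
\label{sec_bimod}

Consider the Hilbert space ultrapower of $F\otimes F$ along $\omega$, on which
$B(F\otimes F)$ acts termwise. Let $\Kk$ be the common kernel, in this
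ultrapower, of the operators $K\otimes 1$ and $1\otimes K$ with $K\in B(F)$
compact. As the compact operators form an ideal, $X\mapsto X\otimes 1$ and
$X\mapsto 1\otimes X$ define two commuting unital $*$-representations $\pi_1$,
$\pi_2$ of $B(F)$ on $\Kk$, and these vanish on compact operators.

Let $\Hh$ be the space of classes of bounded sequences in $H$ which tend weakly
to $0$ along $\omega$. We let $B(H)$ act termwise on $\Hh$. For $K$ compact, the
restrictions of $K\otimes1$ and $1\otimes K$ to $H$ are compact, since on vectors
of degree $\geq m$ their norms are at most
$\|K|_{\bigoplus_{n\geq m}H_n}\|$, which tends to $0$. Hence $\Hh\subset\Kk$.

\begin{notation}
  We put $s_i=\pi_1(S_i)$, $t_i=\pi_2(S_i)$, $s'_i=\pi_1(R_i)$,
  $t'_i=\pi_2(R_i)$. We denote by $\Bb\subset B(\Kk)$ the unital $*$-algebra
  generated by the $s_i$ and the $t_i$, and by $\Bb'$ its commutant.
\end{notation}

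Since $d_n/d_{n+1}\to q$, Lemma~\ref{lem_fock} gives the two relations on which
everything depends:
\begin{equation}\label{eq_rel}
  \sum_i s_is_i^*=1,\qquad s_i^*s_j=\delta_{ij}-q\,s_is_j^*.
\end{equation}
They imply $\sum_i s_i^*s_i=N-q=q^{-1}$. The $t_i$ satisfy the same relations and
commute with the $s_j$ and $s_j^*$. Moreover $\pi_1(\Theta)=\sqrt q$, so that by
Lemma~\ref{lem_regular}
\begin{equation}\label{eq_actions}
  \lambda(u_{ij})=\sqrt q\,(s_it_j+(s_it_j)^*),\qquad
  \rho(u_{ij})=\sqrt q\,(s'_it'_j+(s'_it'_j)^*)\qquad\text{on $\Hh$.}
\end{equation}

\begin{proposition}\label{prp_commute}
  The operators $s'_i$, $t'_i$ belong to $\Bb'$. Consequently, for every
  polynomial $y$ the operator $\lambda(y)$ on $\Hh$ is the restriction of an
  element of $\Bb$, and $\rho(y)$ is the restriction of an element of $\Bb'$.
\end{proposition}

\begin{proof}
  Let $x$ be one of the $s'_i$. It commutes with all $t_j$, $t_j^*$, and with all
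  $s_j$ by Lemma~\ref{lem_fock}. Put $c_i=[x,s_i^*]$ and $c=\sum_jc_js_j^*$.
  Taking the commutator of $x$ with the second relation in~\eqref{eq_rel} gives
  $c_is_j=-q\,s_ic_j$. Multiplying by $s_j^*$ on the right and summing over $j$
  we get $c_i=-q\,s_ic$, whence $c=-q\sum_is_ics_i^*$. The map
  $\sum_is_i\,\cdot\,s_i^*$ is unital and completely positive, so
  $\|c\|\leq q\|c\|$. Thus $c=0$, all $c_i$ vanish, and $x\in\Bb'$. The case of
  $t'_i$ is symmetric, and the last assertion follows from~\eqref{eq_actions}.
\end{proof}

\begin{notation}
  We put $a=\sqrt q\sum_is_it_i$ and $D=1-aa^*$. We denote by $\Pi\in\Bb''$ the
  orthogonal projection onto $V=\ker D\subset\Kk$, and we put $v=a\Pi$.
\end{notation}

On $\Hh$ we have $\lambda(\chi_1)=a+a^*$, where $a$ and $a^*$ act as the parts of
$\lambda(\chi_1)$ which respectively raise and lower the degree.

\begin{lemma}\label{lem_a}
  We have $D\geq 0$ and $[a^*,a]=(1-q^2)D$. The projection $\Pi$ commutes with
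  $a$, we have $v^*v=vv^*=\Pi$, and
  \begin{equation}\label{eq_exchange}
    t_i^*\Pi=\sqrt q\,s_iv^*,\qquad s_i^*\Pi=\sqrt q\,t_iv^*.
  \end{equation}
\end{lemma}

\begin{proof}
  By~\eqref{eq_rel} and $qN=1+q^2$,
  \begin{displaymath}
    a^*a=q\sum_{i,j}(\delta_{ij}-q\,s_is_j^*)(\delta_{ij}-q\,t_it_j^*)
    =q(N-2q)+q^2aa^*=1-q^2D.
  \end{displaymath}
  This gives the formula for $[a^*,a]$. It also gives $Da=a(1-a^*a)=q^2aD$ and,
  taking adjoints, $a^*D=q^2Da^*$. So $V$ is stable under $a$ and $a^*$, and
  $a^*a=aa^*=1$ on $V$. Finally, using $\sum_it_it_i^*=1$ and
  $q\sum_is_i^*s_i=1$,
  \begin{displaymath}
    \sum_i(t_i^*-\sqrt q\,s_ia^*)^*(t_i^*-\sqrt q\,s_ia^*)=1-aa^*-aa^*+aa^*=D.
  \end{displaymath}
  Hence $D\geq 0$ and each $t_i^*-\sqrt q\,s_ia^*$ vanishes on $V$, which is the
  first identity in~\eqref{eq_exchange}. The second one is obtained by exchanging
  the two families, which does not change $a$.
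\end{proof}

\section{Orthogonality at Infinity}
\label{sec_orth}

In this section we show that $\lambda(y)$ moves $V\cap\Hh$ to the orthogonal
complement of $V$ when $y$ is a polynomial orthogonal to $A$. We first compress
to $V$ the unital $*$-algebra $\Ss$ generated by the $s_i$ alone.

\begin{lemma}\label{lem_scalar}
  We have $\Pi\Ss\Pi=\CC\Pi$.
\end{lemma}

\begin{proof}
  Taking adjoints in the second identity of~\eqref{eq_exchange} gives
  $\Pi s_i=\sqrt q\,vt_i^*$. Any $x\in\Ss$ commutes with $t_i^*$, so the first
  identity yields
  \begin{displaymath}
    \Pi s_ix\Pi=\sqrt q\,vxt_i^*\Pi=q\,v(\Pi xs_i\Pi)v^*.
  \end{displaymath}
  Consider the seminorm $\nu(x)=\dist(\Pi x\Pi,\CC\Pi)$ on $\Ss$. It satisfies
  $\nu(x^*)=\nu(x)$ and, since $v$ is unitary on $V$, $\nu(s_ix)=q\,\nu(xs_i)$.

  Let $m_n$ be the maximum of $\nu$ over the finitely many words of length $n$ in
  the letters $s_i$, $s_i^*$. We have $m_0=0$. Let $n\geq1$, assume that $m_k=0$
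  for $k<n$, and take a word $w$ of length $n$. If $w$ or $w^*$ begins with a
  letter $s_i$, the properties of $\nu$ show that $\nu(w)\leq qm_n$. Otherwise
  $w$ begins with a starred letter and ends with an unstarred one, so it contains
  two consecutive letters $s_i^*s_j$. By~\eqref{eq_rel} we then have
  $w=\delta_{ij}w''-qw'$ for words $w'$, $w''$ of lengths $n$, $n-2$, and again
  $\nu(w)\leq qm_n$. Thus $m_n\leq qm_n$, that is, $m_n=0$.
\end{proof}

\begin{theorem}\label{thm_orth}
  Let $y$, $y'$ be polynomials with $y\perp A$. Then
  $(\lambda(y)\xi\mid\rho(y')\xi')=0$ for all $\xi$, $\xi'\in V\cap\Hh$.
\end{theorem}

\begin{proof}
  We first claim that $\Pi\Bb\Pi$ is contained in the linear span of the powers
  $v^k$, $k\in\ZZ$, of the unitary $v$ of $V$. The algebra $\Bb$ is spanned by
  products $xw$, where $x\in\Ss$ and $w$ is a word in the $t_i$, $t_i^*$.
  Since $w$ commutes with $\Ss$, the identities~\eqref{eq_exchange} give
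  \begin{displaymath}
    \Pi xwt_i^*\Pi=q^{1/2}\,(\Pi xs_iw\Pi)\,v^*,\qquad
    \Pi xwt_i\Pi=q^{-1/2}\,(\Pi xs_i^*w\Pi)\,v.
  \end{displaymath}
  The claim follows by induction on the length of $w$, starting from
  Lemma~\ref{lem_scalar}.

  By Proposition~\ref{prp_commute} we can choose $Y\in\Bb$ and $Y'\in\Bb'$ which
  agree on $\Hh$ with $\lambda(y)$ and $\rho(y')$ respectively. Write
  $\Pi Y\Pi=\sum_k\gamma_kv^k$, a finite sum. To find the scalars $\gamma_k$ we
  test this identity on the orthonormal vectors $\zeta_k=(\chi_{r+k})_r\in\Hh$,
  $k\in\ZZ$. The fusion rules give $a\zeta_k=\zeta_{k+1}$ and
  $a^*\zeta_k=\zeta_{k-1}$, so that $\zeta_k\in V$ and $v^k\zeta_0=\zeta_k$.
  Therefore
  \begin{displaymath}
    \gamma_k=(\zeta_k\mid Y\zeta_0)=\lim_{r\to\omega}h(\chi_{r+k}\,y\,\chi_r)
    =\lim_{r\to\omega}h(\chi_r\chi_{r+k}\,y)=0,
  \end{displaymath}
  because $y\perp A$. So $\Pi Y\Pi=0$, which means that $Y\xi\perp V$. On the
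  other hand $Y'$ commutes with $D\in\Bb$, hence $Y'\xi'\in V$.
\end{proof}

\section{Localization of Central Sequences}
\label{sec_loc}

It remains to see that almost central sequences define vectors of $V$.

\begin{proposition}\label{prp_loc}
  If $\xi\in\Hh$ satisfies $\lambda(\chi_1)\xi=\rho(\chi_1)\xi$, then $\xi\in V$.
\end{proposition}

\begin{proof}
  Put $b=\sqrt q\sum_is'_it'_i$ and $T=a+a^*-b-b^*$. This is a bounded
  self-adjoint operator, and $T\xi=0$ by~\eqref{eq_actions}. By
  Proposition~\ref{prp_commute} the operators $b$, $b^*$ commute with $a$, so
  Lemma~\ref{lem_a} gives
  \begin{displaymath}
    0=(\xi\mid[T,a]\xi)=(\xi\mid[a^*,a]\xi)=(1-q^2)(\xi\mid D\xi).
  \end{displaymath}
  As $D\geq0$ and $q<1$, we conclude that $D\xi=0$.
\end{proof}

\begin{theorem}\label{thm_weak}
  Let $(z_r)$, $(z'_r)$ be bounded sequences in $M$ which tend weakly to $0$
  along $\omega$ and satisfy $\|[\chi_1,z_r]\|_2\to_\omega0$,
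  $\|[\chi_1,z'_r]\|_2\to_\omega0$. Then $(yz_r\mid z'_ry')\to_\omega0$ for all
  $y\in A^\bot\cap M$ and $y'\in M$.
\end{theorem}

\begin{proof}
  The two sequences define vectors of $\Hh$, which lie in $V$ by
  Proposition~\ref{prp_loc}. If $y$, $y'$ are polynomials, the result is thus
  Theorem~\ref{thm_orth}. In general, truncating $y$ and $y'$ by degree gives
  polynomials which converge to them in $\|\cdot\|_2$, and the truncations of $y$
  are still orthogonal to every $\chi_n$, hence to $A$. We conclude using the
  bound $|(xz_r\mid z'_rx')|\leq\|z_r\|\,\|z'_r\|\,\|x\|_2\,\|x'\|_2$, valid for
  all $x$, $x'\in M$.
\end{proof}

Applying this to sequences taken in $A$, we recover a result of \cite{FV16}.

\begin{corollary}\label{crl_singular}
  Every unitary $w\in M$ such that $wAw^*=A$ belongs to $A$. In particular
  $A'\cap M=A$, and $A$ is a singular MASA.
\end{corollary}

\begin{proof}
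  The law of $\chi_1$ has a density, so the unitaries
  $z_r=\exp(\mathrm{i}r\chi_1)\in A$ tend weakly to $0$ by the Riemann-Lebesgue
  lemma. The same holds for $z'_r=wz_rw^*\in A$. Let $E_A$ be the
  trace-preserving conditional expectation onto $A$, and put $y=w-E_A(w)$. By
  Theorem~\ref{thm_weak},
  \begin{displaymath}
    \|y\|_2^2=(y\mid w)=(yz_r\mid wz_r)=(yz_r\mid z'_rw)\to_\omega0.
  \end{displaymath}
  Hence $w\in A$. This applies in particular to the unitaries of $A'\cap M$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_main}]
  The bounded sequence $(z_r)$ has a weak limit $z\in M$ along $\omega$. This
  limit commutes with $A$ and is orthogonal to $A$, so $z=0$ by
  Corollary~\ref{crl_singular}. In the same way $(z'_r)$ tends weakly to $0$ along
  $\omega$, and Theorem~\ref{thm_weak} applies.
\end{proof}

\begin{thebibliography}{CFRW10}

\bibitem[AGN24]{AGN24}
Francesca Arici, Dimitris~Michail Gerontogiannis, and Sergey Neshveyev.
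\newblock KK-duality for the Cuntz-Pimsner algebras of Temperley-Lieb subproduct
  systems.
\newblock arXiv:2401.01725, 2024.

\bibitem[Ban96]{Ban96}
Teodor Banica.
\newblock Th\'eorie des repr\'esentations du groupe quantique compact libre
  ${\rm O}(n)$.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 322(3):241--244, 1996.

\bibitem[Ban97]{Ban97}
Teodor Banica.
\newblock Le groupe quantique compact libre ${\rm U}(n)$.
\newblock {\em Comm. Math. Phys.}, 190(1):143--172, 1997.

\bibitem[BC15]{BC15}
R\'emi Boutonnet and Alessandro Carderi.
\newblock Maximal amenable von Neumann subalgebras arising from maximal amenable
  subgroups.
\newblock {\em Geom. Funct. Anal.}, 25:1688--1705, 2015.

\bibitem[BC17]{BC17}
R\'emi Boutonnet and Alessandro Carderi.
\newblock Maximal amenable subalgebras of von Neumann algebras associated with
  hyperbolic groups.
\newblock {\em Math. Ann.}, 367:1199--1216, 2017.

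\bibitem[CFRW10]{CFRW10}
Jan Cameron, Junsheng Fang, Mohan Ravichandran, and Stuart White.
\newblock The radial masa in a free group factor is maximal injective.
\newblock {\em J. Lond. Math. Soc. (2)}, 82(3):787--809, 2010.

\bibitem[FV16]{FV16}
Amaury Freslon and Roland Vergnioux.
\newblock The radial MASA in free orthogonal quantum groups.
\newblock {\em J. Funct. Anal.}, 271(10):2776--2807, 2016.

\bibitem[HN21]{HN21}
Erik Habbestad and Sergey Neshveyev.
\newblock Subproduct systems with quantum group symmetry.
\newblock arXiv:2111.10911, 2021.

\bibitem[Mou81]{Mou81}
\'Eric Mourre.
\newblock Absence of singular continuous spectrum for certain self-adjoint
  operators.
\newblock {\em Comm. Math. Phys.}, 78(3):391--408, 1981.

\bibitem[NT13]{NT13}
Sergey Neshveyev and Lars Tuset.
\newblock {\em Compact quantum groups and their representation categories},
  volume~20 of {\em Cours Sp\'ecialis\'es}.
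\newblock Soci\'et\'e Math\'ematique de France, Paris, 2013.

\bibitem[Pop83]{Pop83}
Sorin Popa.
\newblock Maximal injective subalgebras in factors associated with free groups.
\newblock {\em Adv. in Math.}, 50(1):27--48, 1983.

\bibitem[R{\u a}d91]{Rad91}
Florin R{\u a}dulescu.
\newblock Singularity of the radial subalgebra of ${\mathcal L}(F_N)$ and the
  Puk\'anszky invariant.
\newblock {\em Pacific J. Math.}, 151(2):297--306, 1991.

\bibitem[Shl26]{Shl26}
Dimitri Shlyakhtenko.
\newblock On the isomorphism of semicircular algebras: free complementation in
  free group factors.
\newblock arXiv:2610.19590v2, 2026.

\bibitem[Ver05]{Ver05}
Roland Vergnioux.
\newblock Orientation of quantum Cayley trees and applications.
\newblock {\em J. Reine Angew. Math.}, 580:101--138, 2005.

\bibitem[VV07]{VV07}
Stefaan Vaes and Roland Vergnioux.
\newblock The boundary of universal discrete quantum groups, exactness, and
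  factoriality.
\newblock {\em Duke Math. J.}, 140(1):35--84, 2007.

\bibitem[VW24]{VW24}
Roland Vergnioux and Xumin Wang.
\newblock Maximal amenability of the radial subalgebra in free quantum group
  factors.
\newblock arXiv:2401.07785, 2024.

\bibitem[Wan95]{Wan95}
Shuzhou Wang.
\newblock Free products of compact quantum groups.
\newblock {\em Comm. Math. Phys.}, 167(3):671--692, 1995.

\bibitem[Wen16]{Wen16}
Chenxu Wen.
\newblock Maximal amenability and disjointness for the radial masa.
\newblock {\em J. Funct. Anal.}, 270(2):787--801, 2016.

\bibitem[Wen87]{Wen87}
Hans Wenzl.
\newblock On sequences of projections.
\newblock {\em C. R. Math. Rep. Acad. Sci. Canada}, 9(1):5--9, 1987.

\bibitem[Wor98]{Wor98}
Stanis\l aw~L. Woronowicz.
\newblock Compact quantum groups.
\newblock In {\em Sym\'etries quantiques (Les Houches, 1995)}, pages 845--884.
  North-Holland, Amsterdam, 1998.

\end{thebibliography}

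\end{document}
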